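\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\meet}{t_{\mathrm{meet}}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Two-Walk Proof of Mean Field Behavior\\ for Coalescing Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the density at time $t$ of coalescing random walks started from every vertex. Hermon, Li, Yao and Zhang proved that $P_t\sim 1/(t\alpha_t)$, where $\alpha_t$ is the weighted probability that two walks from neighboring vertices have not met by time $t$. Their theorems cover the configuration model with bounded degrees at least $3$, its local limit, and finite and infinite transitive graphs under transience conditions.

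We give one short proof of all these theorems, and of the accompanying Gamma limit laws for the voter model, under the original hypotheses. The original proof analyzes the coalescence of $k$ walks for every $k$. Ours uses only two walks: a single inequality shows that the boundary of a voter cluster is, in conditional mean, nearly $\alpha_t$ times its size. The generating function of the size is then close to that of a critical birth and death process.
\end{abstract}

\section{Introduction}

We consider \emph{coalescing random walks} (\textbf{CRW}) on a finite or countable set $V$ with $|V|\ge2$. Fix irreducible symmetric rates $r_{x,y}=r_{y,x}$, with $r_{x,x}=0$ and with $r(x):=\sum_y r_{x,y}$ bounded. One particle starts from each site. Particles jump independently at these rates, and any two that land on the same site move as one from then on. On a graph, the rate is $1$ between distinct adjacent vertices and $0$ otherwise. Let $P_t(x)$ be the probability that $x$ holds a particle at time $t$.

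The chain is \emph{transitive} if the rate-preserving permutations act transitively on $V$. For a function $f$ on a finite $V$ we write $\av f$ for its average, and for a constant function on an infinite $V$ we write $\av f$ for its value. For finite or transitive chains, the \emph{density} is $P_t:=\av{P_t(\cdot)}$.

Bramson and Griffeath \cite{BG} found the asymptotics of $P_t$ on $\mathbb Z^d$. Hermon, Li, Yao and Zhang \cite{HLYZ} found them on large classes of other graphs, including finite graphs during the `Big Bang' regime, when many particles remain. The purpose of this paper is to give a simpler proof of their results. No result of \cite{HLYZ} is used.

\subsection{Statements of the results}

Let $p_t(x,y)$ be the transition probability of one walk. Under $\P_{x,y}$, let $X$ and $Y$ be independent walks from $x$ and $y$, and let $\tau:=\inf\{t\ge0:X_t=Y_t\}$. Set
\[
\alpha_t(x):=\sum_y r_{x,y}\P_{x,y}(\tau>t),\qquad \alpha_t:=\av{\alpha_t(\cdot)},
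\]
and let $\alpha_\infty(x)$ and $\alpha_\infty$ be the decreasing limits as $t\to\infty$. When $V$ is finite, $\meet$ is the mean of $\tau$ for independent uniform starting points, and $\rel$ is the inverse of the spectral gap.

For sequences of chains and times we usually drop the index. We write $a\ll b$ for $a/b\to0$ and $a\sim b$ for $a/b\to1$.

\subsubsection{The configuration model}

Let $D$ be a law on $\{3,\dots,\bar d\}$. Give $n$ vertices i.i.d.\ degrees with law $D$, conditioned to have an even sum, and match the half-edges uniformly. Let $\G_n$ be the resulting graph, conditioned to be connected. Let $(\T,o)$ be the unimodular Galton--Watson tree: the root has offspring law $D$, and every other vertex has $k$ children with probability proportional to $(k+1)D(k+1)$. Put $\alpha(D):=\E\alpha_\infty(o)$, the mean being over $\T$.

\begin{theorem}[{\cite[Theorems 1.6 and 1.8]{HLYZ}}]\label{t:config}
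If $1\ll t_n\ll n$, then in probability
\[
t_nP_{t_n}(\G_n)\to\frac1{\alpha(D)}\qquad\text{and}\qquad \frac{nt_n}{2\meet(\G_n)}P_{t_n}(\G_n)\to1 .
\]
On the tree $\T$ we have $t\,\E P_t(o)\to1/\alpha(D)$ as $t\to\infty$.
\end{theorem}

\subsubsection{Transitive Markov chains}

\begin{theorem}[{\cite[Theorems 1.9 and 1.11]{HLYZ}}]\label{t:finite}
Take a sequence of finite transitive chains with $r(x)\equiv1$ and $|V|\to\infty$, and a sequence of times $t$. Assume one of the following.
\begin{itemize}
\item[(a)] $\meet=O(|V|)$ and $\rel\ll t\ll\meet$.
\item[(b)] $1\ll t\ll\meet$, and the sequence is \emph{uniformly transient}, that is,
\begin{equation}\label{e:ut}
\lim_{L\to\infty}\limsup_{n\to\infty}\max_{x,y}\int_{L\wedge\rel}^{\rel}p_v(x,y)\dd v=0 .
\end{equation}
\end{itemize}
Then
\[
P_t\sim\frac1{t\alpha_t}\sim\frac{2\meet}{t|V|}.
\]
\end{theorem}

A transitive chain is \emph{unimodular} if it obeys the mass transport principle
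\begin{equation}\label{e:mtp}
\Big\langle\sum_yF(\cdot,y)\Big\rangle=\Big\langle\sum_yF(y,\cdot)\Big\rangle
\end{equation}
for every $F\ge0$ that is invariant under the diagonal action of the rate-preserving permutations. On a finite set, \eqref{e:mtp} holds for every $F$.

\begin{theorem}[{\cite[Theorem 1.12]{HLYZ}}]\label{t:infinite}
On an infinite, locally finite, transient, unimodular transitive graph, $tP_t\to1/\alpha_\infty$ as $t\to\infty$.
\end{theorem}

\subsubsection{The voter model}

In the voter model the sites start with distinct opinions, and $y$ copies $x$ at rate $r_{x,y}$. Let $\hat N_t$ count the sites that agree with the root at time $t$. On a finite set the root is chosen uniformly.

\begin{theorem}[{\cite[Theorems 1.14 and 1.15]{HLYZ}}]\label{t:voter}
In each setting of Theorems \ref{t:config}--\ref{t:infinite}, $\hat N_t/\E\hat N_t$ converges in distribution to the law with density $4xe^{-2x}$ on $[0,\infty)$, and its $k$-th moment converges to $(k+1)!/2^k$ for every $k$. On $\G_n$ the law and the moments are conditional on the graph and converge in probability. On $\T$ they are averaged over the tree.
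\end{theorem}

All four theorems follow from one criterion, Proposition \ref{p:main}. It also gives a version of Theorem \ref{t:finite}(a) without transitivity (Corollary \ref{c:finite}).

\subsection{Discussion and related previous works}

\subsubsection{Moments and rate equations}
Bramson and Griffeath \cite{BG} combined Sawyer's computation of the moments of $\hat N_t$ \cite{Saw} with an upper bound of the right order on $P_t$. The proof in \cite{HLYZ} has the same outline. For each $k$ it reverses $k+1$ coalescing walks into a branching structure, sums over collision patterns, and shows that successive branchings are nearly independent. This last step needs a separate induction for the configuration model. The upper bound comes from an auxiliary Poisson system of particles that coalesce in rounds.

We keep from \cite{BG} the way an upper bound turns a limit law into asymptotics for $P_t$, and the idea of proving that bound by repeatedly lowering the density by a fixed factor. In the applications we follow \cite{HLYZ} in using the Aldous--Brown inequality, in drawing spectral consequences from \eqref{e:ut}, and in passing from $\G_n$ to $\T$. The two-sided bound for arbitrary, possibly recurrent, chains in \cite[Theorem 3.1]{HLYZ} is neither needed nor reproved here.

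Another route, due to van den Berg and Kesten \cite{BK}, derives an approximate differential equation for $P_t$ from correlation estimates. It has been developed on lattices in \cite{LTZ,Yu}. We use no correlation inequality.

\subsubsection{The boundary of a voter cluster}
It is well known that the size of a voter cluster is a simple random walk run at a speed given by its boundary. Benjamini, Foxall, Gurel-Gurevich, Junge and Kesten \cite{BFGJK} compared it with a linear birth and death process to bound $P_t$ from below. The idea of replacing the boundary by an escape probability times the volume underlies the super-Brownian limits on $\mathbb Z^d$ of Cox, Durrett and Perkins \cite{CDP} and of Cox and Perkins \cite{CP}. We borrow from that line of work the device of conditioning on a slightly earlier time.

Chen, Choi and Cox \cite{CCC} justified a similar replacement on general finite sets, under conditions involving two walks. They start from a positive density of one opinion and, like Oliveira \cite{Oli}, work on the time scale $\meet$. Our contribution is to show that for a single opinion under transience, the replacement and the upper bound both have elementary proofs, and that together they give the theorems above.

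\subsection{Ingredients of the proof}

Let $n_v$ be the number of sites that hold a given initial opinion at time $v$, and let $B_v$ be the total rate across the boundary of this set. Then $P_t=\P(n_t>0)$, and $n_v$ moves up and down by one, each at rate $B_v$. If $B_v$ were exactly $\alpha n_v$, then $n_v$ would be a critical branching process with survival probability $1/(1+\alpha t)$. There are three steps.
\begin{enumerate}
\item Given the cluster at time $v-\ep t$, the conditional mean of $B_v-\alpha_tn_v$ is small. This involves only the two dual walks from the ends of an edge.
\item For $\theta=1-O(1/t)$, the quantity $\theta^{n_v}$ changes little in time $\ep t$. So the first step suffices to compute the generating function of $n_t$.
\item The first three moments of $n_v$ give $P_v(x)=O(1/v)$. With this bound, the generating function determines $P_t$ to leading order.
\end{enumerate}

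\subsection{Further problems}
Our argument uses bounded jump rates and a uniform bound on the Green function up to time $t$. It therefore does not settle the questions in \cite{HLYZ} about Poisson degree distributions or recurrent transitive graphs.

\subsection*{Organization of the remaining text}
Section \ref{s:prelim} collects basic identities. Section \ref{s:upper} proves the upper bound and Section \ref{s:frame} proves the criterion. Sections \ref{s:random} and \ref{s:trans} apply it to random graphs and to transitive chains. Standard facts about $\meet$ are proved in the appendix.

\section{Preliminaries: the model and Markov chains}\label{s:prelim}

Multiplying all rates by a constant is a time change that preserves the form of our conclusions. So \emph{we assume $r(x)\le1$ from now on}; on graphs we divide the rates by the degree bound. Whenever $\av\cdot$ appears, the chain is finite, or transitive and unimodular.

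\subsection{CRW and the voter model}

For a finite set $A$, let $\zeta_v$ under $\P_A$ be the set of sites whose opinion at time $v$ originated in $A$. This is a Markov process; let $(\F_v)$ be its filtration. We write $\P_x$ for $\P_{\{x\}}$, and $\P$ for $\av{\P_\cdot}$. Define
\[
n_v:=|\zeta_v|,\qquad B_v:=\sum_{x\in\zeta_v,\;y\notin\zeta_v}r_{x,y}\in[0,n_v],\qquad \beta_v(x):=\E_xB_v .
\]
Let $W^x$ be the path of the CRW particle started from $x$. Duality \cite[Chapter V]{Lig} says that for fixed $v$, the set $\zeta_v$ has the law of $\{x:W^x_v\in A\}$. In particular,
\[
P_v(x)=\P_x(n_v>0),\qquad \P_x(a\in\zeta_v)=p_v(x,a).
\]
Thus $\bar P_v:=\sup_xP_v(x)$ is non-increasing. A union bound gives $\P_A(n_v>0)\le|A|\bar P_v$, so by the Markov property
\begin{equation}\label{e:union}
P_{s+v}(x)\le\E_x\min\{1,n_s\bar P_v\}.
\end{equation}

Since the rates are symmetric, $n_v$ jumps by $+1$ and by $-1$, each at rate $B_v$. Its upward jumps are dominated by those of a rate one Yule process, which has all moments. Hence Dynkin's formula
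\begin{equation}\label{e:dynkin}
\frac{\mathrm d}{\mathrm dv}\E_Af(v,n_v)=\E_A\big[\partial_vf(v,n_v)+B_v\,\Delta f(v,n_v)\big]
\end{equation}
holds when $f$ and $\partial_vf$ are continuous in $v$ and grow at most polynomially in $n$. Here $\Delta f(v,n):=f(v,n+1)+f(v,n-1)-2f(v,n)$.

\begin{lemma}\label{l:moments}
The process $n_v$ is a martingale. For $0\le s\le v$ and $k\ge1$,
\[
\E_xn_v^2=1+2\int_0^v\beta_w(x)\dd w\le1+2v,\qquad \E_x(n_v-n_{v-s})^2\le2s,\qquad \E_xn_v^k\le C_k(1+v)^{k-1},
\]
where $C_k\ge1$ depends only on $k$.
\end{lemma}
\begin{proof}
Taking $f=n$ in \eqref{e:dynkin} gives the martingale property, and so $0\le\beta_w\le1$. Taking $f=n^2$ gives the first formula. The second follows because martingale increments are orthogonal. Finally, $\Delta n^k\le2^kn^{k-2}$ for $n\ge1$ and $k\ge2$. So $\frac{\mathrm d}{\mathrm dv}\E_xn_v^k\le2^k\E_xn_v^{k-1}$, and the last bound follows by induction.
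\end{proof}

\begin{lemma}\label{l:dual}
For every $v\ge0$,
\begin{gather}
\E_xn_v^2=\sum_y\P_{x,y}(\tau\le v),\label{e:second}\\
\E_AB_v=\sum_{x,y}r_{x,y}\P_{x,y}(X_v\in A,\ Y_v\notin A,\ \tau>v),\label{e:boundary}\\
\beta_v(a)=\sum_{x,y}r_{x,y}\P_{x,y}(X_v=a,\ \tau>v),\label{e:beta}\\
\av{\beta_v}=\alpha_v,\qquad \P(\hat N_v=k)=k\,\P(n_v=k).\label{e:transport}
\end{gather}
\end{lemma}
\begin{proof}
Construct two coalescing walks from $X$ and $Y$ by letting the second follow $X$ after time $\tau$. By duality, $\E_xn_v^2=\sum_{a,b,y}\P_{a,b}(\tau\le v,\,X_v=x,\,Y_v=y)$. Reversing both paths on $[0,v]$ turns the summand into $\P_{x,y}(\tau\le v,\,X_v=a,\,Y_v=b)$, which gives \eqref{e:second}. Duality also gives \eqref{e:boundary}, since walks that end on opposite sides of $A$ have not coalesced. The case $A=\{a\}$ is \eqref{e:beta}. For \eqref{e:transport}, apply \eqref{e:mtp} to $F(x,a)=\sum_yr_{x,y}\P_{x,y}(X_v=a,\tau>v)$ and, as in \cite{FHJ}, to $F(x,a)=\P_x(a\in\zeta_v,\,n_v=k)$.
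\end{proof}

\subsection{Classical facts on Markov chains}

By the spectral theorem, $p_v(x,x)$ is non-increasing in $v$, and hence so is $\bar p_v:=\sup_xp_v(x,x)$. Since $\sum_xp_v(a,x)^2=p_{2v}(a,a)$, for all $a,b$ we have
\begin{equation}\label{e:edge}
\sum_{x,y}r_{x,y}\,p_v(a,x)p_v(b,y)\le\frac12\sum_{x,y}r_{x,y}\big(p_v(a,x)^2+p_v(b,y)^2\big)\le\bar p_{2v}.
\end{equation}
For independent walks from $a$ and $b$, twice the left side is the mean rate at time $v$ at which one jumps onto the other. The event $\{s<\tau\le v\}$ requires such a jump in $(s,v]$. Therefore
\begin{equation}\label{e:alpha}
0\le\alpha_s-\alpha_v\le2\int_s^v\bar p_{2w}\dd w\qquad(s\le v).
\end{equation}

When $V$ is finite, put
\[
g_x(v):=p_v(x,x)-\frac1{|V|},\qquad Z:=\max_x\int_0^\infty g_x(v)\dd v .
\]
The spectral decomposition gives $\rel\ge1/2$ and, for $f:V\to[0,1]$,
\begin{equation}\label{e:spectral}
0\le g_x(v+w)\le e^{-w/\rel}g_x(v),\qquad \big\langle|p_vf-\av f|\big\rangle\le e^{-v/\rel}.
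\end{equation}
In particular $Z\le\rel$. The next lemma serves only to restate hypotheses and conclusions in terms of $\meet$. It is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:meet}
For finite chains the following hold.
\begin{itemize}
\item[(i)] Along any sequence with $\rel\ll t\ll|V|$, we have $\alpha_t\sim|V|/(2\meet)$.
\item[(ii)] If the chain is transitive, then $\meet=|V|Z/2$.
\end{itemize}
\end{lemma}

\section{An upper bound on $P_t$}\label{s:upper}

\begin{lemma}\label{l:upper}
Suppose that $\sup_x\int_0^tp_v(x,x)\dd v\le M$, where $M\ge1$. Then for all $x$ and all $0<v\le t$,
\[
\E_xn_v^2\ge v/M\qquad\text{and}\qquad \bar P_v\le C/v,
\]
where $C$ depends only on $M$.
\end{lemma}
\begin{proof}
The mean time that independent walks from $x$ and $y$ spend together in $[0,v]$ is $\int_0^vp_{2w}(x,y)\dd w$. By the strong Markov property at $\tau$, it is at most
\[
\P_{x,y}(\tau\le v)\,\sup_z\int_0^vp_{2w}(z,z)\dd w\le M\,\P_{x,y}(\tau\le v).
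\]
Summing over $y$ and using \eqref{e:second} gives the first bound.

Now suppose that $\bar P_v\le1/m$ for some $v\ge0$ and $m\ge1$, and that $s:=2Mm\le t$. With $\delta:=1/(9C_3M^2)$ we have
\[
\E_xn_s=1,\qquad \E_xn_s^2\ge2m,\qquad \E_xn_s^3\le m^2/\delta .
\]
Since $n(n-m)\le n^{3/2}(n-m)_+^{1/2}$, the Cauchy--Schwarz inequality gives
\[
m\le\E_x[n_s(n_s-m)]\le(m^2/\delta)^{1/2}\big(\E_x(n_s-m)_+\big)^{1/2}.
\]
Hence $\E_x\min\{m,n_s\}=1-\E_x(n_s-m)_+\le1-\delta$, and \eqref{e:union} yields $\bar P_{v+s}\le(1-\delta)/m$.

We iterate this from $\bar P_0=1$. Put $m_j:=(1-\delta)^{-j}$ and $v_j:=2M\sum_{0\le i<j}m_i$. Then $\bar P_{v_j}\le1/m_j$ whenever $v_j\le t$. Given $0<v\le t$, choose $j$ with $v_j\le v<v_{j+1}$. Since $v_{j+1}\le2Mm_j/\delta$, we get $\bar P_v\le1/m_j\le2M/(\delta v)$.
\end{proof}

\section{A general framework: boundary, volume and generating function}\label{s:frame}

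\begin{prop}\label{p:main}
Take a sequence of chains with $r(x)\le1$ and a sequence of times $t\to\infty$. Assume that
\begin{itemize}
\item[(H1)] $\sup_x\int_0^tp_v(x,x)\dd v\le M$ for some constant $M\ge1$;
\item[(H2)] $t\,\bar p_{\ep t}\to0$ for every fixed $\ep>0$;
\item[(H3)] the chains are transitive and unimodular, or they are finite and $\rel\ll t$.
\end{itemize}
Then $\liminf\alpha_t>0$ and $t\alpha_tP_t\to1$. Moreover, $\hat N_t/(t\alpha_t)$ converges, in distribution and with all moments, to the law with density $xe^{-x}$ on $[0,\infty)$.
\end{prop}

This law has $k$-th moment $(k+1)!$, and in particular mean $2$. So the conclusion of Theorem \ref{t:voter} holds whenever the proposition applies. Until the end of its proof we assume (H1)--(H3) and write $\alpha:=\alpha_t\le1$.

\subsection{Comparing the boundary with the volume}

The following inequality holds for every chain and is the basis of the proof.

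\begin{lemma}\label{l:key}
For every finite set $A$ and every $s\ge0$,
\[
0\le\sum_{a\in A}\beta_s(a)-\E_AB_s\le\bar p_{2s}|A|^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{e:boundary} and \eqref{e:beta}, the difference is $\sum_{x,y}r_{x,y}\P_{x,y}(X_s\in A,\,Y_s\in A,\,\tau>s)$. Dropping the condition $\tau>s$ bounds it by $\sum_{a,b\in A}\sum_{x,y}r_{x,y}p_s(a,x)p_s(b,y)$. Now apply \eqref{e:edge}.
\end{proof}

\begin{lemma}\label{l:average}
We have $\liminf\alpha\ge1/(2M)$. Moreover, if $\ep\in(0,1)$ is fixed and $s:=\ep t$, then
\[
\sup_{s\le v\le t}\E\big|\E(B_v-\alpha n_v\mid\F_{v-s})\big|\to0 .
\]
\end{lemma}
\begin{proof}
By \eqref{e:alpha} and (H2), both $\alpha_s-\alpha$ and $\alpha_{s/2}-\alpha$ tend to $0$. Lemmas \ref{l:upper} and \ref{l:moments}, together with \eqref{e:transport}, give
\[
t/M\le\E n_t^2=1+2\int_0^t\alpha_w\dd w\le1+2\ep t+2t\alpha_s .
\]
Since $\ep$ is arbitrary, the first claim follows.

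Next we show that $\av{|\beta_s-\alpha|}\to0$. In the transitive case this is immediate, as $\beta_s\equiv\alpha_s$. In the other case of (H3), the Markov property at time $s/2$ and the left inequality of Lemma \ref{l:key} give $\beta_s\le h:=p_{s/2}\beta_{s/2}$. We have $\av h=\alpha_{s/2}$ and $\av{\beta_s}=\alpha_s\ge\alpha$. So by \eqref{e:spectral},
\[
\av{|\beta_s-\alpha|}\le\av{h-\beta_s}+\av{|h-\alpha_{s/2}|}+(\alpha_{s/2}-\alpha)\le2(\alpha_{s/2}-\alpha)+e^{-s/(2\rel)}\to0 .
\]

Finally, $\E(n_v\mid\F_{v-s})=n_{v-s}$. Lemma \ref{l:key} with $A=\zeta_{v-s}$ therefore gives
\begin{align*}
\E\big|\E(B_v-\alpha n_v\mid\F_{v-s})\big|&\le\E\sum_{a\in\zeta_{v-s}}|\beta_s(a)-\alpha|+\bar p_{2s}\,\E n_{v-s}^2\\
&\le\av{|\beta_s-\alpha|}+(1+2t)\bar p_{2s}.
\end{align*}
The second line uses that $\P_x(a\in\zeta_{v-s})=p_{v-s}(x,a)$ is doubly stochastic. The last term tends to $0$ by (H2).
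\end{proof}

\subsection{The generating function}

\begin{lemma}\label{l:laplace}
For fixed $\lambda>0$ and $\rho\in(0,1]$,
\[
\Phi_\rho(\lambda):=\alpha t\,\E\big[1-e^{-\lambda n_{\rho t}/(\alpha t)}\big]\longrightarrow\frac{\lambda}{1+\rho\lambda}.
\]
\end{lemma}
\begin{proof}
Put $T:=\rho t$ and $u:=1-e^{-\lambda/(\alpha t)}$. As $\liminf\alpha>0$, we have $u=O(1/t)$ and $\alpha tu\to\lambda$. For $0\le v\le T$ let
\[
u_v:=\frac{u}{1+\alpha u(T-v)}\le u,\qquad \theta_v:=1-u_v .
\]
Then $u_v'=\alpha u_v^2$, so $\partial_v\theta_v^n=-\alpha nu_v^2\theta_v^{n-1}$. Also $\Delta\theta_v^n=u_v^2\theta_v^{n-1}$. By \eqref{e:dynkin},
\[
\frac{\mathrm d}{\mathrm dv}\E\theta_v^{n_v}=\frac{u_v^2}{\theta_v}R_v,\qquad\text{where}\quad R_v:=\E\big[(B_v-\alpha n_v)\theta_v^{n_v}\big].
\]
Integrating over $[0,T]$, with $n_0=1$ and $u_T=u$, we obtain
\[
|\Phi_\rho(\lambda)-\alpha tu_0|\le\frac{\alpha tu^2}{1-u}\int_0^T|R_v|\dd v=O\Big(\frac1t\int_0^T|R_v|\dd v\Big).
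\]
Since $\alpha tu_0\to\lambda/(1+\rho\lambda)$, it remains to show that the integral is $o(t)$.

We have $|B_v-\alpha n_v|\le n_v$, so $|R_v|\le1$ for all $v$. Fix $\ep\in(0,\rho)$ and let $s:=\ep t$. For $v\in[s,T]$, replace $\theta_v^{n_v}$ in $R_v$ by the $\F_{v-s}$-measurable variable $\theta_v^{n_{v-s}}\in[0,1]$. The two differ by at most $u|n_v-n_{v-s}|$. By Lemma \ref{l:average}, the Cauchy--Schwarz inequality and Lemma \ref{l:moments},
\begin{align*}
|R_v|&\le\E\big|\E(B_v-\alpha n_v\mid\F_{v-s})\big|+u\,\E\big[n_v|n_v-n_{v-s}|\big]\\
&\le o(1)+u\sqrt{(1+2t)\,2s}\;\le\;o(1)+C'\sqrt\ep ,
\end{align*}
uniformly in $v\in[s,T]$, where $C'$ does not depend on $\ep$. Thus $\limsup\frac1t\int_0^T|R_v|\dd v\le\ep+C'\sqrt\ep$, and we let $\ep\to0$.
\end{proof}

\subsection{From the generating function to the density}

\begin{proof}[Proof of Proposition \ref{p:main}]
Since $P_t=\P(n_t>0)$, we have $\alpha tP_t\ge\Phi_1(\lambda)$ for every $\lambda$. Lemma \ref{l:laplace} with $\lambda\to\infty$ gives $\liminf\alpha tP_t\ge1$.

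For the upper bound, fix $\rho\in(0,1)$. By Lemma \ref{l:upper}, $\bar P_{(1-\rho)t}\le K/(\alpha t)$ with $K:=C/(1-\rho)$. The function $z\mapsto1-e^{-\lambda z}$ is concave and increasing, so
\[
\min\{1,Kz\}\le\frac{1-e^{-\lambda z}}{1-e^{-\lambda/K}}\qquad(z\ge0).
\]
Take $z=n_{\rho t}/(\alpha t)$ and use \eqref{e:union}. This gives
\[
\limsup\alpha tP_t\le\lim\frac{\Phi_\rho(\lambda)}{1-e^{-\lambda/K}}=\frac{\lambda}{(1+\rho\lambda)(1-e^{-\lambda/K})}.
\]
Letting $\lambda\to\infty$ and then $\rho\to1$, we conclude that $\alpha tP_t\to1$.

The functions $\Phi_1$ are concave and converge pointwise on $(0,\infty)$ to a differentiable limit, so their derivatives converge too. By \eqref{e:transport},
\[
\E e^{-\lambda\hat N_t/(\alpha t)}=\E\big[n_te^{-\lambda n_t/(\alpha t)}\big]=\Phi_1'(\lambda)\to(1+\lambda)^{-2},
\]
which is the Laplace transform of the density $xe^{-x}$. Finally, $\E\hat N_t^k=\E n_t^{k+1}=O((\alpha t)^k)$ for every $k$, by Lemma \ref{l:moments}. So all moments converge, by uniform integrability.
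\end{proof}

\begin{corollary}\label{c:finite}
For finite chains with $r(x)\le1$, $Z=O(1)$ and $\rel\ll t\ll|V|$, the conclusions of Proposition \ref{p:main} hold, and $P_t\sim2\meet/(t|V|)$.
\end{corollary}
\begin{proof}
We have $t\to\infty$ because $\rel\ge1/2$, and (H3) is assumed. The integral in (H1) is at most $Z+t/|V|$. By monotonicity $vg_x(v)\le Z$, so \eqref{e:spectral} gives $\bar p_{2v}\le1/|V|+e^{-v/\rel}Z/v$. Taking $v=\ep t/2$ proves (H2). The last claim follows from Lemma \ref{l:meet}(i).
\end{proof}

\section{Random graphs: the configuration model and its local limit}\label{s:random}

We use two standard facts about the configuration model with degree law $D$ on $\{3,\dots,\bar d\}$.

\emph{Expansion.} There is a constant $C_D$ such that, with probability tending to $1$, the graph is connected and $\rel\le C_D$. Indeed, its conductance is bounded below with probability tending to $1$ (\cite[Theorem 6.3.2]{Dur} or \cite[Lemma 5.3]{BKW}), and Cheeger's inequality applies. Ignoring loops and multiplicities changes the spectral gap by a factor of at most $\bar d$.

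\emph{Local convergence} \cite[Theorem 4.1]{Hof}. If $f(\G,x)$ is bounded and depends only on the rooted ball of a fixed radius about $x$, then $\av{f(\G_n,\cdot)}\to\E f(\T,o)$ in probability.

For fixed $v$ and $k$, the same convergence holds for each of the functions
\begin{equation}\label{e:local}
\alpha_v(x),\qquad P_v(x)=\P_x(n_v>0),\qquad \E_xn_v^k .
\end{equation}
To see this, restrict each to the event that the two walks, or the cluster, stay within distance $\ell$ of $x$ up to time $v$. The restricted quantity depends only on the ball of radius $\ell+1$. The complementary event requires at least $\ell$ jumps of the walks, or $\ell$ upward jumps of the cluster. By domination by Poisson and Yule processes, its contribution tends to $0$ as $\ell\to\infty$, uniformly in the graph and in $x$.

\begin{proof}[Proof of Theorem \ref{t:config}, and of Theorem \ref{t:voter} for $\G_n$ and $\T$]
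Call a finite connected graph \emph{good} if its degrees are at most $\bar d$ and $\rel\le C_D$. As $Z\le\rel$, Corollary \ref{c:finite} applies along every sequence of good graphs with $1\ll t\ll|V|$. Its conclusions at time $t_n$ therefore hold uniformly over good graphs on $n$ vertices, and so in probability for $\G_n$. It remains to identify the limit of $\alpha_{t_n}$. On a good graph, \eqref{e:alpha} and \eqref{e:spectral} give
\[
0\le\alpha_L-\alpha_{t_n}\le C_De^{-2L/C_D}+2t_n/n\qquad(L\le t_n).
\]
For fixed $L$ we have $\alpha_L(\G_n)\to\E\alpha_L(o)$ in probability, and $\E\alpha_L(o)\downarrow\alpha(D)$ as $L\to\infty$. Hence $\alpha_{t_n}(\G_n)\to\alpha(D)$ in probability. This proves the claims for $\G_n$, and shows that $\alpha(D)>0$.

For the tree, take any times $v_j\to\infty$. By expansion and the local convergence of \eqref{e:local}, for each $j$ there is a deterministic good graph $H_j$, with at least $jv_j$ vertices, on which the quantities
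\[
\alpha_{v_j},\qquad v_jP_{v_j},\qquad \E n_{v_j}^k\quad(1\le k\le j)
\]
are within $1/j$ of their means at the root of $\T$. Corollary \ref{c:finite} applies to $(H_j,v_j)$, and $\alpha_{v_j}(H_j)\to\alpha(D)$. So on the tree
\[
v_j\E P_{v_j}(o)\to\frac1{\alpha(D)},\qquad \frac{\E n_{v_j}^{k+1}}{(v_j\alpha(D))^k}\to(k+1)!\,.
\]
Being a local limit of finite graphs, $\T$ satisfies \eqref{e:mtp} for isomorphism-invariant transports, with $\av\cdot$ read as the mean at the root \cite{AL}. The proof of \eqref{e:transport} then gives $\E\hat N_v^k=\E n_v^{k+1}$ on $\T$. This proves the convergence of moments in Theorem \ref{t:voter}. Convergence in distribution follows, since a Gamma law is determined by its moments.
\end{proof}

\section{Mean field behavior for transitive chains}\label{s:trans}

Here (H3) always holds, so we only check (H1) and (H2). Each proof below also gives the corresponding case of Theorem \ref{t:voter}. Fix $o\in V$, and in the finite case write $g:=g_o$.

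\subsection{Finite transitive chains}

\begin{proof}[Proof of Theorem \ref{t:finite}]
In case (a) we have $t\ll|V|$, and $Z=2\meet/|V|=O(1)$ by Lemma \ref{l:meet}(ii). So Corollary \ref{c:finite} applies.

In case (b), by passing to subsequences we may assume that $\rel$ is bounded or tends to infinity. If it is bounded, then $\meet=|V|Z/2\le|V|\rel/2$ and we are in case (a). So let $\rel\to\infty$. By \eqref{e:spectral} and \eqref{e:ut},
\[
Z\le\frac1{1-e^{-1}}\int_0^{\rel}p_v(o,o)\dd v=O(1).
\]
Hence $t\ll\meet=O(|V|)$, and (H1) holds as in Corollary \ref{c:finite}.

Put $w:=\min\{\sqrt t,\rel/2\}$. As $w\to\infty$, \eqref{e:ut} gives $\eta:=\int_w^{\rel}p_v(o,o)\dd v\to0$. The interval of integration contains $[w,w+\rel/2]$. So the bound $p_v(o,o)\ge1/|V|$ and \eqref{e:spectral} give, respectively,
\[
\frac{\rel}{2|V|}\le\eta\qquad\text{and}\qquad\int_w^\infty g(v)\dd v\le\frac{\eta}{1-e^{-1/2}}\le3\eta .
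\]
By monotonicity, $(\ep t-w)g(\ep t)\le3\eta$. Since $w\ll t\ll|V|$, this proves (H2). Proposition \ref{p:main} now gives $t\alpha_tP_t\to1$ and $\liminf\alpha_t>0$.

Finally, let $t':=\max\{t,\sqrt{\rel|V|}\}$, so that $\rel\ll t'\ll|V|$. By \eqref{e:alpha}, we have $0\le\alpha_t-\alpha_{t'}\le3\eta+2t'/|V|\to0$. Lemma \ref{l:meet}(i) then yields $\alpha_t\sim\alpha_{t'}\sim|V|/(2\meet)$.
\end{proof}

\subsection{Infinite transitive graphs}

\begin{proof}[Proof of Theorem \ref{t:infinite}]
Transience means that $\int_0^\infty p_v(o,o)\dd v<\infty$, which gives (H1). The integrand is non-increasing, so it is $o(1/v)$, which gives (H2). By Proposition \ref{p:main}, $\alpha_\infty>0$ and $t\alpha_tP_t\to1$ along every sequence $t\to\infty$.
\end{proof}

\appendix
\section{Classical facts on meeting times}\label{s:app}

We use the following inequality of Aldous and Brown \cite[Theorem 1]{AB}. For a finite irreducible reversible chain in continuous time, started from stationarity, the hitting time $T$ of a nonempty proper subset satisfies
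\begin{equation}\label{e:AB}
\big|\P(T>v)-e^{-v/\E T}\big|\le\rel/\E T\qquad(v\ge0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:meet}]
Start $X$ and $Y$ from independent uniform points. Let $N:=|V|$ and $F(v):=\P(\tau\le v)$.

(i) By \eqref{e:second}, Lemma \ref{l:moments} and \eqref{e:transport},
\[
NF(v)=1+2\int_0^v\alpha_w\dd w .
\]
Thus $F(N/8)\le3/4$, so $\meet\ge N/32$ and $t\ll\meet$. Since $\alpha_w$ is non-increasing,
\[
F(2t)-F(t)\le2t\alpha_t/N\le F(t).
\]
The pair $(X,Y)$ is a reversible chain with relaxation time $\rel$, and $\tau$ is its hitting time of the diagonal. By \eqref{e:AB} and $\rel\ll t\ll\meet$, both outer terms are $(1+o(1))\,t/\meet$.

(ii) We have $\P(X_v=Y_v)=1/N$ for all $v$. Take the Laplace transform of this identity, and use the strong Markov property at $\tau$ together with transitivity. For $z>0$ this gives
\[
\frac1{Nz}=\E e^{-z\tau}\int_0^\infty e^{-zv}p_{2v}(o,o)\dd v=\E e^{-z\tau}\Big(\frac1{Nz}+\int_0^\infty e^{-zv}g_o(2v)\dd v\Big).
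\]
Hence $(1-\E e^{-z\tau})/z=N\,\E e^{-z\tau}\int_0^\infty e^{-zv}g_o(2v)\dd v$. Letting $z\downarrow0$ gives $\meet=NZ/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D. Aldous and M. Brown. Inequalities for rare events in time-reversible Markov chains I. In \emph{Stochastic Inequalities}, IMS Lecture Notes Monogr. Ser. 22 (1992), 1--16.

\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{BFGJK} I. Benjamini, E. Foxall, O. Gurel-Gurevich, M. Junge and H. Kesten. Site recurrence for coalescing random walk. \emph{Electron. Commun. Probab.} 21 (2016). arXiv:1510.04721.

\bibitem{BKW} I. Benjamini, G. Kozma and N. Wormald. The mixing time of the giant component of a random graph. \emph{Random Structures Algorithms} 45 (2014), 383--407.

\bibitem{BK} J. van den Berg and H. Kesten. Asymptotic density in a coalescing random walk model. \emph{Ann. Probab.} 28 (2000), 303--352.

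\bibitem{BG} M. Bramson and D. Griffeath. Asymptotics for interacting particle systems on $\mathbb Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980), 183--196.

\bibitem{CCC} Y.-T. Chen, J. Choi and J. T. Cox. On the convergence of densities of finite voter models to the Wright--Fisher diffusion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 286--322.

\bibitem{CDP} J. T. Cox, R. Durrett and E. A. Perkins. Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} 28 (2000), 185--234.

\bibitem{CP} J. T. Cox and E. A. Perkins. Rescaled Lotka--Volterra models converge to super-Brownian motion. \emph{Ann. Probab.} 33 (2005), 904--947.

\bibitem{Dur} R. Durrett. \emph{Random Graph Dynamics}. Cambridge University Press, 2007.

\bibitem{FHJ} E. Foxall, T. Hutchcroft and M. Junge. Coalescing random walk on unimodular graphs. \emph{Electron. Commun. Probab.} 23 (2018). arXiv:1701.02653.

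\bibitem{HLYZ} J. Hermon, S. Li, D. Yao and L. Zhang. Mean field behavior during the Big Bang regime for coalescing random walks. \emph{Ann. Probab.} 50 (2022), no.~5. arXiv:2105.11585.

\bibitem{Hof} R. van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

\bibitem{Lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{LTZ} J. Lukins, R. Tribe and O. Zaboronski. Multi-point correlations for two dimensional coalescing random walks. arXiv:1707.06250.

\bibitem{Oli} R. I. Oliveira. Mean field conditions for coalescing random walks. \emph{Ann. Probab.} 41 (2013), 3420--3461.

\bibitem{Saw} S. Sawyer. A limit theorem for patch sizes in a selectively-neutral migration model. \emph{J. Appl. Probab.} 16 (1979), 482--495.

\bibitem{Yu} J. Yu. Sharp asymptotics for $N$-point correlation functions of coalescing heavy-tailed random walk. arXiv:2505.05000.

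\end{thebibliography}

\end{document}
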